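\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[On infinite polynomial configurations]{On infinite polynomial configurations in sets of positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05D10; Secondary 11B30, 37A44}
\keywords{Infinite sumset, upper Banach density, polynomial configuration, nilsequence}

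\begin{abstract}
A polynomial $P\in\Z[x_1,\dots,x_m]$ is density regular if every set of positive upper Banach density contains a translate of $\{P(b_{i_1},\dots,b_{i_m}):i_1<\dots<i_m\}$ for some increasing sequence $(b_n)$. We find explicit necessary conditions for density regularity. We prove that they are sufficient for $m\le5$, and for every $m$ under a nondegeneracy hypothesis, but that they are not sufficient for $m=6$.

In three variables only linear polynomials satisfy the conditions, which answers a question of Li and Su. Nonlinear examples appear in four variables: every set of positive upper Banach density contains a translate of $\{b_l+b_i(b_k-b_j):i<j<k<l\}$.
\end{abstract}

\maketitle

\section{Introduction}

Density Ramsey theory asks which configurations occur in every large set of natural numbers. For finite configurations the model result is Szemer\'edi's theorem \cite{Sz}, which Bergelson and Leibman \cite{BL} extended to polynomial progressions. Infinite configurations are more delicate. By Hindman's theorem \cite{Hin}, every finite coloring of $\N$ admits an infinite set whose finite sums have a single color. However, an example of Straus (see \cite{KMRR3}) shows that a set of density close to $1$ need not contain a translate of such a set of sums. Erd\H{o}s conjectured that positive density does suffice for sums of two terms. Following the solution of his $B+C$ problem \cite{MRR}, this was proved by Kra, Moreira, Richter, and Robertson \cite{KMRR1}: every set of positive upper Banach density contains a translate of $\{b_i+b_j:i<j\}$ for some increasing sequence $(b_n)$.

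This configuration consists of the values of $x_1+x_2$ on the increasing pairs from $(b_n)$, and the same question can be asked with any polynomial in place of $x_1+x_2$. We call a polynomial \emph{density regular} when the answer is positive (see Section~\ref{S:main} for precise definitions). The density finite sums theorem \cite{KMRR2} shows that $x_1+\dots+x_m$ is density regular for every $m$, and general linear forms were studied by Hern\'andez \cite{Her}.

Much less is known about nonlinear polynomials. Several questions on them were posed in \cite{KMRR3}. Ackelsberg \cite{Ack1} showed that $x_1^2+x_2$ is not density regular, and later obtained positive results for dense sets of rational numbers \cite{Ack2}. In their recent work on the problems from \cite{KMRR3}, Li and Su \cite{LS} asked for which $p\in\Z[x,y]$ the configuration $\{p(b_i,b_j)+b_k:i<j<k\}$ is density regular, singling out $p(x,y)=x(y-x)$ as an open case. We know of no earlier example of a nonlinear density regular polynomial.

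Here we answer the question of Li and Su and, more generally, determine all the density regular polynomials in at most five variables. They form an explicit class, whose members we call \emph{admissible}. Admissible polynomials in three variables are linear, so $x_3+x_1(x_2-x_1)$ is not density regular. In four variables there are admissible polynomials of every degree, the simplest nonlinear one being $x_4+x_1(x_3-x_2)$. In any number of variables admissibility is necessary, and it is sufficient under a nondegeneracy hypothesis. The bound five is sharp, as we exhibit an admissible polynomial in six variables that is not density regular. We do not obtain a complete classification in six or more variables.

The necessary conditions come from a variant of Straus's construction. For sufficiency, we regard the terms of the sequence that have already been chosen as coefficients of linear forms in the terms still to be chosen. Infinitely many linear forms must then be handled with one sequence and one translation, and the forms are revealed only as the construction proceeds. We keep track of them by a growing graph, together with a joining that is extended at every step. The recurrence property of these joinings is modeled on the progressive measures of \cite{KMRR2}, and the way it is deduced from a uniform version of Szemer\'edi's theorem is taken from that paper. For a single linear form our positive result is contained in \cite{Her}, and we claim no novelty in that case.

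Section~\ref{S:main} contains the definitions and the statements of the results. In Section~\ref{S:nec} we prove that admissibility is necessary, and in Section~\ref{S:suff} we prove a general sufficient condition. This condition is verified in Section~\ref{S:app} for the polynomials in our main theorems. The example in six variables is treated in Section~\ref{S:six}.

\section{Main results}\label{S:main}

We write $\N=\{1,2,\dots\}$. Intervals are intervals of integers, and $\E_{n\in J}$ denotes the average over a finite set $J$. The upper Banach density of $A\subseteq\N$ is
\[
d^*(A)=\lim_{N\to\infty}\max_{M\ge0}\frac{|A\cap[M+1,M+N]|}{N}.
\]
Whenever we consider $P\in\Z[x_1,\dots,x_m]$, we assume that $x_m$ occurs in $P$. For an infinite set $B\subseteq\N$, we let $P(B)$ be the set of values of $P$ on the strictly increasing $m$-tuples from $B$.

\begin{definition}
The polynomial $P$ is \emph{density regular} if, for every $A\subseteq\N$ with $d^*(A)>0$, there are $t\in\Z$ and an infinite set $B\subseteq\N$ such that $P(B)+t\subseteq A$.
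\end{definition}

\begin{definition}\label{D:adm}
The polynomial $P$ is \emph{admissible} if, with the convention $x_0=0$, it can be written as
\begin{equation}\label{E:adm}
P=c+\sum_{r=0}^{m-1}L_r\cdot(x_{r+1}-x_r),
\end{equation}
where $c\in\Z$ and:
\begin{enumerate}
\item each $L_r$ is a nonzero element of $\Z[x_1,\dots,x_{r-1}]$ (in particular, $L_0$ and $L_1$ are constants);
\item $L_{m-1}$ is a positive constant.
\end{enumerate}
We call $L_0,\dots,L_{m-1}$ the \emph{slopes} of $P$.
\end{definition}

The slopes are determined by $P$, since $L_r$ is the coefficient of $x$ in
\[
P_r(x_1,\dots,x_r;x):=P(x_1,\dots,x_r,x,\dots,x).
\]
Setting $L_m=0$, we can rewrite \eqref{E:adm} as
\begin{equation}\label{E:k}
P=c+\sum_{r=1}^m k_rx_r,\qquad k_r:=L_{r-1}-L_r\in\Z[x_1,\dots,x_{r-1}].
\end{equation}

\begin{example}\label{Ex:lin}
The linear polynomial $c+a_1x_1+\dots+a_mx_m$ is admissible if and only if $a_m>0$ and $a_r+\dots+a_m\ne0$ for every $r$. An admissible polynomial in at most three variables has constant slopes, so it is linear.
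\end{example}

\begin{example}
The admissible polynomials in four variables are
\[
c+L_0x_1+L_1(x_2-x_1)+L_2(x_1)(x_3-x_2)+L_3(x_4-x_3),
\]
where $L_0,L_1$ are nonzero integers, $L_3\in\N$, and $L_2$ is any nonzero polynomial in $x_1$. The slopes $1,\,1,\,1+x_1,\,1$ give $x_4+x_1(x_3-x_2)$.
\end{example}

A single set excludes all the polynomials that are not admissible.

\begin{theorem}\label{T:nec}
For every $\varepsilon>0$ there is $A\subseteq\N$ with $d^*(A)>1-\varepsilon$ and the following property. If $P(B)+t\subseteq A$ for a polynomial $P$, an infinite set $B\subseteq\N$, and $t\in\Z$, then $P$ is admissible.
\end{theorem}

\begin{theorem}\label{T:five}
Let $P\in\Z[x_1,\dots,x_m]$ with $m\le5$. The following assertions are equivalent:
\begin{enumerate}
\item $P$ is density regular;
\item $P$ is admissible.
\end{enumerate}
\end{theorem}

Together with Example~\ref{Ex:lin}, this answers the question from \cite{LS}.

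\begin{corollary}
Let $p\in\Z[x,y]$. Then $p(x_1,x_2)+x_3$ is density regular if and only if $p=ux+vy+w$ for integers $u,v,w$ with $v\ne-1$ and $u+v\ne-1$.
\end{corollary}

For an arbitrary number of variables we have the following.

\begin{theorem}\label{T:gen}
Let $P$ be admissible, with slopes $L_0,\dots,L_{m-1}$. Suppose that:
\begin{enumerate}
\item whenever $L_{r-1}/L_r$ is not constant, $L_{r-1}$ and $L_r$ are coprime over $\Q$;
\item no two nonconstant quotients $L_{r-1}/L_r$ and $L_{s-1}/L_s$ with $r\neq s$ can be made equal by order-preserving renamings of their variables.
\end{enumerate}
Then $P$ is density regular.
\end{theorem}

\begin{example}
Let $F_i\in\Z[x_1,\dots,x_{2i-1}]$, for $1\le i\le k$, be nonconstant and of pairwise distinct degrees. Then
\[
x_{2k+2}+\sum_{i=1}^kF_i\cdot(x_{2i+1}-x_{2i})
\]
is density regular. Indeed, $L_{2i}=1+F_i$ for $1\le i\le k$, and all the other slopes equal $1$.
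\end{example}

Theorem~\ref{T:five} does not extend to six variables.

\begin{theorem}\label{T:six}
The polynomial
\[
x_6+(x_1-1)x_5+(x_1^2-x_1)x_4-(x_1^2+x_1)x_3+(x_1+1)x_2
\]
is admissible, with slopes $1,\,1,\,-x_1,\,x_1^2,\,x_1,\,1$, and it is not density regular.
\end{theorem}

The set in Theorem~\ref{T:nec} is concentrated on a very sparse union of intervals, and the proof uses this. Two questions therefore remain.

\begin{problem}
Which admissible polynomials in six or more variables are density regular? Does every set of positive upper logarithmic density contain a translate of $P(B)$, for some infinite $B$, when $P=x_3+x_1(x_2-x_1)$?
\end{problem}

We end this section with some terminology. We denote by $\Zh=\prod_p\Z_p$ the ring of profinite integers, and by $|C|$ the Haar measure of $C\subseteq\Zh$. For $A\subseteq\N$, we let $\Lim(A)$ be the set of limits in $\Zh$ of strictly increasing sequences from $A$. This set is closed.

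Let $\mathcal Q$ be a finite set of nonzero polynomials in $y_1,\dots,y_k$. A subset of $\N$ is \emph{$\mathcal Q$-generic} if no member of $\mathcal Q$ becomes the zero polynomial when an increasing $j$-tuple from the set is substituted for $y_1,\dots,y_j$, for any $j\le k$. A finite $\mathcal Q$-generic set remains so when any sufficiently large integer is added to it. Hence every infinite set has an infinite $\mathcal Q$-generic subset. In particular, a polynomial that vanishes on all the increasing tuples from an infinite set is zero.

\section{Necessity of admissibility}\label{S:nec}

The first lemma gives a congruence obstruction to nonlinear configurations; compare \cite{Ack1}. The second is a form of Straus's construction.

\begin{lemma}\label{L:null}
If $Q\in\Z[x]$ is constant or has degree at least $2$, then $Q(\Zh)$ is a closed null set.
\end{lemma}

\begin{proof}
We can assume that $\deg Q\ge2$. By the Chebotarev density theorem, the primes $p$ modulo which $Q'$ has a root satisfy $\sum1/p=\infty$. For such a prime, $Q$ sends the $p$ classes modulo $p^2$ that lie over the root to a single class. Thus $Q(\Z_p)$ has measure at most $1-(p-1)/p^2$, and the compact set $Q(\Zh)=\prod_pQ(\Z_p)$ is null.
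\end{proof}

\begin{lemma}\label{L:straus}
Suppose that $I\subseteq\N$ contains arbitrarily long intervals, and that $C_1,C_2,\dots\subseteq\Zh$ are closed sets with $\sum_i|C_i|<\varepsilon$. Then there is $A\subseteq I$ such that $d^*(A)>1-\varepsilon$ and $\Lim(A)$ is disjoint from every $C_i$.
\end{lemma}

\begin{proof}
Choose clopen sets $W_i\supseteq C_i$ with $\sum_i|W_i|<\varepsilon$. The set $W_1\cup\dots\cup W_n$ is periodic, say with period $q_n$. Choose disjoint intervals $J_n\subseteq I$ of length $nq_n$, and let $A$ be the union of the sets $J_n\setminus(W_1\cup\dots\cup W_n)$. Then $d^*(A)\ge1-\sum_i|W_i|$. Each $A\cap W_i$ is finite and $W_i$ is open, so $\Lim(A)\cap W_i=\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nec}]
Set
\[
I=\bigcup_{n\ge4}[n!,\,n!+n],\qquad I^+=\bigcup_{n\ge4}[n!-n,\,n!+2n].
\]
Every translate of $I$ is contained in $I^+$ apart from finitely many points, and $\sum_{k\in I^+}1/k<\infty$. We apply Lemma~\ref{L:straus} to $I$ and to the following countably many closed sets:
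\begin{enumerate}
\item[(a)] the sets $Q(\Zh)$, where $Q\in\Z[x]$ is constant or has degree at least $2$;
\item[(b)] for each $\ell\in\N$ and $F,G\in\Z[x]$ with $F$ nonconstant, the cosets $G(b)+F(b)\Zh$, where $b\ge b_0(\ell,F,G)$ and $\ell b\in I^+$.
\end{enumerate}
The sets in (a) are null. For fixed $\ell,F,G$, the coset in (b) has measure $1/|F(b)|=O(1/b)$. Hence the thresholds $b_0(\ell,F,G)$ can be chosen so that the total measure is less than $\varepsilon$. Let $A$ be the resulting set.

Suppose that $P(B)+t\subseteq A$. After passing to an infinite subset of $B=\{b_1<b_2<\cdots\}$, we can assume that $b_n\to\beta$ in $\Zh$, and that $P(\tau,x)$ is a nonconstant polynomial in $x$ for every increasing $(m-1)$-tuple $\tau$ from $B$. The integers $P(\tau,b_n)+t$ then eventually form an increasing sequence in $A$, so $P_{m-1}(\tau;\beta)+t\in\Lim(A)$. Since $\Lim(A)$ is closed and $P_{r+1}(\tau,b_n;\beta)\to P_r(\tau;\beta)$, downward induction on $r$ gives
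\begin{equation}\label{E:lim}
P_r(\tau;\beta)+t\in\Lim(A)
\end{equation}
for all $0\le r<m$ and all increasing $r$-tuples $\tau$ from $B$.

By (a) and \eqref{E:lim}, $P_r(\tau;x)$ has degree exactly $1$ in $x$ for all such $\tau$. Hence $P_r=L_rx+D_r$ with $L_r,D_r\in\Z[x_1,\dots,x_r]$ and $L_r\ne0$. For $r\ge1$ we have
\[
P_r(x_1,\dots,x_r;x)=P_{r-1}(x_1,\dots,x_{r-1};x_r)+L_r\cdot(x-x_r),
\]
and these identities give the expression \eqref{E:adm}.

For each increasing $(m-1)$-tuple $\tau$, we have $L_{m-1}(\tau)b_n+D_{m-1}(\tau)+t\in I$ for large $n$. Thus $L_{m-1}(\tau)>0$, and $L_{m-1}(\tau)b_n\in I^+$ for large $n$. If two sequences in $I^+$ tend to infinity and have constant ratio, then that ratio is $1$. So $L_{m-1}(\tau)$ does not depend on $\tau$, and $L_{m-1}$ is a positive constant $\ell$.

Finally, let $1\le r<m$, and let $\tau$ be an increasing $(r-1)$-tuple from $B$. Set $F(x)=L_r(\tau,x)$ and $G(x)=D_r(\tau,x)+t$. For large $n$ we have $\ell b_n\in I^+$ and, by \eqref{E:lim}, $G(b_n)+F(b_n)\beta\in\Lim(A)$. By (b), $F$ is constant. As this holds for every $\tau$, the variable $x_r$ does not occur in $L_r$.
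\end{proof}

\section{Density regularity of polynomial configurations}\label{S:suff}

In this section a \emph{system} is a compact metric space with a homeomorphism, and measures on compact Hausdorff spaces are Radon probability measures. A \emph{nilsystem} is a translation $z\mapsto gz$ on $Z=G/\Gamma$, where $G$ is a nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup. We will use three known results. For the first one, see \cite{AGH,Lei1,Lei2}; its last part is in \cite[Section 1.11]{Lei1}.

\begin{theorem}\label{T:nil}
\begin{enumerate}
\item Every orbit closure in a nilsystem is minimal.
\item If $g,h\in G$ commute, $z\in G/\Gamma$, and $F\in C(G/\Gamma)$, then the averages of $F(g^bh^nz)$ along any F\o lner sequence in $\Z^2$ converge, and the limit does not depend on the F\o lner sequence.
\item Every nilsystem embeds equivariantly in a nilsystem whose group is connected and simply connected.
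\end{enumerate}
\end{theorem}

For a bounded real function $u$ on a space with an invertible transformation $S$, set
\[
\square^d_Hu(w)=\E_{h^0,h^1\in[-H,H]^d}\prod_{\epsilon\in\{0,1\}^d}u\big(S^{h_1^{\epsilon_1}+\dots+h_d^{\epsilon_d}}w\big).
\]
This is nonnegative for $d\ge1$. The next statement combines Lemmas 3.9 and 4.3 and Theorems 10.1 and 13.1 of \cite{HK}. It concerns countably many functions at a time, so the probability space need not be standard.

\begin{theorem}[Host and Kra]\label{T:HK}
Let $S$ be an invertible ergodic transformation of a probability space $(W,\nu)$, and let $d\ge1$. For every bounded real $u$, the limit
\[
\|u\|_{U^d}^{2^d}=\lim_{H\to\infty}\int\square^d_Hu\,d\nu
\]
exists, and $\|\cdot\|_{U^d}$ is a seminorm. If $u$ is orthogonal to every factor that is isomorphic to a nilsystem, then $\|u\|_{U^d}=0$.
\end{theorem}

The third result is the uniform version of Szemer\'edi's theorem \cite[Theorem 2.1]{BHMP}. The statement for functions follows from the one for sets by taking a level set.

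\begin{theorem}\label{T:Sz}
For all $k\in\N$ and $\delta>0$ there is $\kappa(k,\delta)>0$ with the following property. If $S$ is an invertible measure-preserving transformation of a probability space $(W,\nu)$, and $\gamma\colon W\to[0,1]$ has integral at least $\delta$, then
\[
\liminf_{H\to\infty}\E_{h\in[1,H]}\int\prod_{|i|\le k}\gamma\circ S^{ih}\,d\nu\ge\kappa(k,\delta).
\]
\end{theorem}

Let $\mathcal N\subseteq\ell^\infty(\Z)$ be the uniform closure of the set of real nilsequences $n\mapsto F(g^nz)$, over all nilsystems and all continuous $F$. It is a shift-invariant algebra. We let $\Omega$ be its spectrum, so that $\mathcal N=C(\Omega)$ and $\Z$ is a dense subset of $\Omega$. For the description of the structured part of a bounded sequence by nilsequences, which underlies what follows, see \cite{HK2}.

The map $n\mapsto n+1$ extends to a homeomorphism $R$ of $\Omega$. By Theorem~\ref{T:nil}(2), every element of $\mathcal N$ has a uniform mean, so $R$ has a unique invariant measure $\mu$. By Theorem~\ref{T:nil}(1), $\mu$ has full support.

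Let $q$ be a nonzero integer and $f\in\mathcal N$. Clearly $n\mapsto f(qn)$ belongs to $\mathcal N$. So does the sequence that equals $f(n/q)$ on $q\Z$ and vanishes elsewhere, since by Theorem~\ref{T:nil}(3) we can assume that the translation has a $q$-th root. It follows that $n\mapsto qn$ extends to a homeomorphism $\psi_q$ from $\Omega$ onto the closure $\Omega_q$ of $q\Z$. The sets $R^i\Omega_q$, for $0\le i<|q|$, form a clopen partition of $\Omega$. We have $\psi_qR=R^q\psi_q$ and $\psi_q\psi_{q'}=\psi_{qq'}$.

\begin{definition}
A \emph{model} of a system $(Y,S)$ is an ergodic $(S\times R)$-invariant measure on $Y\times\Omega$.
\end{definition}

Every model projects to $\mu$ on $\Omega$. We regard functions on $Y$ or on $\Omega$ as functions on $Y\times\Omega$. The image of a model under a continuous equivariant map $\pi\colon Y\to W$ is its image under $\pi\times\id$, and it is a model of $W$.

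\begin{lemma}\label{L:dil}
For $q\ne0$, the formula
\[
(\id\times\psi_q)_*\nu^{(q)}=|q|\cdot\nu|_{Y\times\Omega_q}
\]
defines a bijection $\nu\mapsto\nu^{(q)}$ from the models of $(Y,S)$ to the models of $(Y,S^q)$. It commutes with taking images, and it satisfies $(\nu^{(q)})^{(q')}=\nu^{(qq')}$. For $F\in C(Y)$ we have $\E_{\nu^{(q)}}(F\mid\Omega)=\E_\nu(F\mid\Omega)\circ\psi_q$.
\end{lemma}

\begin{proof}
The formula defines an affine map from $(S\times R)$-invariant measures to $(S^q\times R)$-invariant measures. Its inverse sends $\sigma$ to
\[
\frac1{|q|}\sum_{0\le i<|q|}(S\times R)^i_*(\id\times\psi_q)_*\sigma .
\]
An affine bijection preserves extreme points, that is, ergodic measures. When $Y$ is a point we obtain $(\psi_q)_*\mu=|q|\mu|_{\Omega_q}$. The other assertions follow directly from these formulas.
\end{proof}

\begin{lemma}\label{L:approx}
Let $\nu$ be a model of $(Y,S)$, let $F\colon Y\to[0,1]$ be continuous, and let $d\ge1$ and $\varepsilon>0$. There is a continuous $g\colon\Omega\to[0,1]$ such that
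\[
\|\E_\nu(F\mid\Omega)-g\|_{L^1(\mu)}<\varepsilon\qquad\text{and}\qquad\|F-g\|_{U^d}^{2^d}<\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $\theta$ be a measurable equivariant map from $(Y\times\Omega,\nu)$ to a nilsystem $(Z,h)$. We claim that $\theta$ is almost everywhere a function of $\omega\in\Omega$.

Since $\mu$ has full support, the support of the joint distribution of $(\theta,\omega)$ contains a point of the form $(z,0)$. Let $\pi\colon\Omega\to Z$ be the continuous extension of $n\mapsto h^nz$. The distribution of $(\theta,\pi(\omega))$ is an ergodic measure on the nilsystem $Z\times Z$, and its support contains $(z,z)$. This support is the orbit closure of a typical point, so it is minimal. It is therefore contained in the diagonal, which proves the claim.

Set $\widehat F=\E_\nu(F\mid\Omega)$. By the claim and Theorem~\ref{T:HK}, $\|F-\widehat F\|_{U^d}=0$. Choose a continuous $g\colon\Omega\to[0,1]$ with $\|\widehat F-g\|_{L^1}<\varepsilon$. Then $\|F-g\|_{U^d}^{2^d}\le\|\widehat F-g\|_{U^d}^{2^d}\le\|\widehat F-g\|_{L^1}$.
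\end{proof}

For the rest of the section we fix $A\subseteq\N$ with $d^*(A)>0$. Let $X=\{0,1\}^\Z$ with the shift $T$, let $a\in X$ be the indicator function of $A$, and let $E=\{x\in X:x(0)=1\}$. Thus $T^na\in E$ if and only if $n\in A$.

\begin{lemma}\label{L:base}
There is a model $\lambda$ of $(X,T)$ with $\lambda(E\times\Omega)>0$ and the following property. If $\varphi\in C(X\times\Omega)$ and $\int\varphi\,d\lambda<\varepsilon$, then there are intervals $J_N\subseteq\N$, whose lengths and left endpoints tend to infinity, such that $\E_{n\in J_N}\varphi(T^na,n)<\varepsilon$.
\end{lemma}

\begin{proof}
Let $\Sigma=\bigcap_N\overline{\{(T^na,n):n\ge N\}}$, which is a compact invariant set. Averaging along intervals that realize $d^*(A)$ gives an invariant measure on $\Sigma$ for which $E\times\Omega$ has measure $d^*(A)$. Among the invariant measures on $\Sigma$ that maximize the measure of $E\times\Omega$, let $\lambda$ be an extreme point. Then $\lambda$ is ergodic.

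By the ergodic theorem, the averages of $\varphi$ along the orbit of some $w\in\Sigma$ converge to $\int\varphi\,d\lambda$. The values of $\varphi$ on any finite piece of this orbit are approximated arbitrarily well by its values on arbitrarily late pieces of the orbit of $(a,0)$.
\end{proof}

\begin{lemma}\label{L:glue}
Let $\pi\colon(Y,S)\to(W,S')$ be continuous and equivariant. Suppose that a model $\sigma$ of $(Y,S)$ and a model $\nu$ of $(W\times X,S'\times T^j)$ have the same image on $W$. Then there is a model of $(Y\times X,S\times T^j)$ whose image on $Y$ is $\sigma$ and whose image on $W\times X$ is $\nu$.
\end{lemma}

\begin{proof}
For $F\in C(Y\times\Omega)$ and a clopen set $U\subseteq X$, assign to $F\cdot1_U$ the value
\[
\int F(y,\omega)\,\E_\nu(1_U\mid W\times\Omega)(\pi y,\omega)\,d\sigma(y,\omega).
\]
This defines a positive functional on a dense subspace of $C(Y\times X\times\Omega)$, and hence an invariant measure with the required images. Since $\sigma$ and $\nu$ are ergodic, the invariant measures with these images form a compact face of the set of all invariant measures. Any extreme point of this face is ergodic.
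\end{proof}

We now introduce the joinings used in the construction. A \emph{labeled graph} is a finite directed graph with a nonzero integer $j(v)$ at each vertex $v$, such that the two ends of every edge have different labels. The \emph{ratio} of an edge $(u,v)$ is $j(v)/j(u)$. If $V$ is the vertex set, we equip $X^V$ with the transformation $S=\prod_{v\in V}T^{j(v)}$.

Suppose that $\rho=p/q$, written in lowest terms with $q>0$, is the ratio of some edge. Let $\mathcal E_\rho$ be the set of all edges with this ratio, and set
\[
Y_\rho=X^{\mathcal E_\rho},\qquad S_\rho=\prod_{(u,v)\in\mathcal E_\rho}T^{j(u)/q}.
\]
Define $\alpha_\rho,\beta_\rho\colon X^V\to Y_\rho$ by $\alpha_\rho(x)=(x_u)_{(u,v)\in\mathcal E_\rho}$ and $\beta_\rho(x)=(x_v)_{(u,v)\in\mathcal E_\rho}$. Then $\alpha_\rho S=S_\rho^q\alpha_\rho$ and $\beta_\rho S=S_\rho^p\beta_\rho$.

\begin{definition}
A model $\sigma$ of $(X^V,S)$ is \emph{adapted} to the labeled graph if:
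\begin{enumerate}
\item its image under $x\mapsto x_v$ is $\lambda^{(j(v))}$, for every vertex $v$;
\item for every ratio $\rho=p/q$ of an edge, there is a model $\nu_\rho$ of $(Y_\rho,S_\rho)$ such that the images of $\sigma$ under $\alpha_\rho$ and $\beta_\rho$ are $\nu_\rho^{(q)}$ and $\nu_\rho^{(p)}$, respectively.
\end{enumerate}
\end{definition}

The measure $\mu$ is adapted to the empty graph.

\begin{lemma}\label{L:ext}
Suppose that $\sigma$ is adapted to a labeled graph $\mathcal G$, and that the labeled graph $\mathcal G'$ is obtained from $\mathcal G$ by adding one of the following:
\begin{enumerate}
\item an isolated vertex;
\item an edge between two vertices of $\mathcal G$, whose ratio does not occur in $\mathcal G$;
\item a vertex, together with one edge joining it to a vertex of $\mathcal G$.
\end{enumerate}
Then there is a model adapted to $\mathcal G'$ whose image on the vertices of $\mathcal G$ is $\sigma$.
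\end{lemma}

\begin{proof}
In case (1), if the new vertex has label $j$, apply Lemma~\ref{L:glue} with $W$ a point and $\nu=\lambda^{(j)}$. In case (2), $\sigma$ is already adapted to $\mathcal G'$: if the new edge $(u,v)$ has ratio $\rho=p/q$, take $\nu_\rho=\lambda^{(j(u)/q)}$.

In case (3), let $(u,v)$ be the new edge and $\rho=p/q$ its ratio. By the first two cases, we can assume that $\rho$ occurs in $\mathcal G$. Suppose that $v$ is the new vertex. Set $S'=S_\rho\times T^{j(u)/q}$. The image of $\sigma$ under $x\mapsto(\alpha_\rho(x),x_u)$ is a model of $(Y_\rho\times X,(S')^q)$. By Lemma~\ref{L:dil}, it equals $\nu^{(q)}$ for a unique model $\nu$ of $(Y_\rho\times X,S')$. The same lemma shows that the images of $\nu$ on $Y_\rho$ and on $X$ are $\nu_\rho$ and $\lambda^{(j(u)/q)}$.

Therefore the image of $\nu^{(p)}$ on $X$ is $\lambda^{(j(v))}$. Its image on $Y_\rho$ is $\nu_\rho^{(p)}$, which is the image of $\sigma$ under $\beta_\rho$. Apply Lemma~\ref{L:glue} to $\sigma$, $\nu^{(p)}$, and $\pi=\beta_\rho$. The resulting model is adapted to $\mathcal G'$, with $\nu$ in place of $\nu_\rho$.

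If instead $u$ is the new vertex, exchange the roles of $(\alpha_\rho,q,u)$ and $(\beta_\rho,p,v)$, keeping the same $S'$.
\end{proof}

\begin{proposition}\label{P:rec}
Let $\sigma$ be adapted to a labeled graph, and let $v_*$ be a vertex with label $\ell>0$. Let $U_v\subseteq X$, for $v\in V$, be clopen sets such that $U=\prod_vU_v$ satisfies $\sigma(U\times\Omega)>0$. Then there are infinitely many $b\in\N$ such that $T^{\ell b}a\in U_{v_*}$ and
\[
\sigma\big\{(x,\omega):x\in U,\text{ and }T^{(j(v)-j(u))b}x_u\in U_v\text{ for every edge }(u,v)\big\}>0 .
\]
\end{proposition}

\begin{proof}
Let $p_i/q_i$, for $1\le i\le s$, be the distinct ratios of the edges, with the associated $\mathcal E_i,Y_i,S_i,\alpha_i,\beta_i,\nu_i$. We also put $(Y_0,S_0,\nu_0)=(X^V,S,\sigma)$ and $(Y_*,S_*,\nu_*)=(X,T,\lambda)$. Let $\mathcal I=\{*,0,1,\dots,s\}$ and $\widetilde S_i=S_i\times R$. Consider the linear forms
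\[
\phi_*(b,n)=\ell b,\qquad\phi_0(b,n)=n,\qquad\phi_i(b,n)=(p_i-q_i)b+q_in\quad(1\le i\le s).
\]
No two of them are proportional, because the ratios are distinct and different from $1$.

For $w=(x,\omega)\in X^V\times\Omega$, set $w_*=(a,0)$, $w_0=w$, and $w_i=(\alpha_ix,\psi_{q_i}\omega)$ for $1\le i\le s$. Given a family $f=(f_i)_{i\in\mathcal I}$ of continuous functions $f_i\colon Y_i\times\Omega\to[-1,1]$, define
\[
\Psi_f(w;b,n)=\prod_{i\in\mathcal I}f_i\big(\widetilde S_i^{\,\phi_i(b,n)}w_i\big),\qquad\Lambda_f(b)=\int\Psi_f(w;b,n)\,d\sigma(w).
\]
The integral does not depend on $n$, since $\Psi_f(\widetilde S_0w;b,n)=\Psi_f(w;b,n+1)$.

Let $F_*=1_{U_{v_*}}$ and $F_0=1_U$, and for $1\le i\le s$ let $F_i$ be the indicator function of $\prod_{(u,v)\in\mathcal E_i}U_v\subseteq Y_i$. Taking $n=0$, we see that it suffices to prove that $\Lambda_F(b)>0$ for infinitely many $b\in\N$.

Set $d=s+2$ and fix $\varepsilon>0$. For each $i\in\mathcal I$, let $g_i$ be given by Lemma~\ref{L:approx} for $F_i$ and $\nu_i$, and put $u_i=F_i-g_i$. Below, implied constants depend only on the labeled graph.

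\smallskip
\emph{Step 1: replacing $F$ by $g$.} For each $i\in\mathcal I$, choose $z_{i,1},\dots,z_{i,d}\in\Z^2$ such that $\phi_i$ vanishes at none of these vectors, while each of the other forms vanishes at one of them. Let $C\in\N$ be an upper bound for all the numbers $|\phi_i(z_{i,k})|$. Fix $H$ such that $\int\square^d_{CH}u_i\,d\nu_i<\varepsilon$ for every $i$. Apply Lemma~\ref{L:base} to $\varphi=\square^d_{CH}u_*$ to obtain intervals $J_N$, and let $J_N'=\{b:\ell b\in J_N\}$.

Suppose that $f$ is a family with $f_i=u_i$ for some $i$. Since $\Lambda_f$ does not depend on $n$ and $|J_N'|\to\infty$,
\[
\E_{b\in J_N'}\Lambda_f(b)=\E_{b\in J_N'}\int\E_{h\in[-H,H]^d}\Psi_f\Big(w;(b,0)+\sum_kh_kz_{i,k}\Big)\,d\sigma(w)+o(1).
\]
In the average over $h$, every factor other than the $i$-th is independent of some $h_k$. Applying the Cauchy--Schwarz inequality $d$ times, we bound the $2^d$-th power of this average by the box average of $u_i$ at the point $\widetilde S_i^{\,\phi_i(b,0)}w_i$, with the $k$-th pair of shifts ranging over $\phi_i(z_{i,k})\cdot[-H,H]$.

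As $d\ge2$, an unnormalized box sum does not decrease when one of the ranges is enlarged: for a fixed value of the corresponding pair of shifts, the remaining sum is a box sum of order $d-1$, which is nonnegative. Hence the box average is at most $C^{2d}\,\square^d_{CH}u_i(\widetilde S_i^{\,\phi_i(b,0)}w_i)$.

We now average this bound over $b$ and $w$. For $i=0$, the point $w_0$ has distribution $\nu_0$. For $1\le i\le s$, the distribution of $w_i$ is $(\id\times\psi_{q_i})_*\nu_i^{(q_i)}\le q_i\nu_i$. For $i=*$, the average over $b\in J_N'$ is at most $\ell+o(1)$ times the average of $\varphi(T^na,n)$ over $n\in J_N$. In every case the result is $O(\varepsilon)$ for large $N$. Using Jensen's inequality, and replacing the $F_i$ by the $g_i$ one at a time, we obtain
\begin{equation}\label{E:replace}
\limsup_{N\to\infty}\big|\E_{b\in J_N'}(\Lambda_F(b)-\Lambda_g(b))\big|=O\big(\varepsilon^{1/2^d}\big).
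\end{equation}

\smallskip
\emph{Step 2: a lower bound for $g$.} Set
\[
\Theta(b,n)=g_*(\ell b)\,g_0(n)\prod_{i=1}^sg_i\big((p_i-q_i)b+q_in\big).
\]
Then $\Lambda_g(b)$ is the mean $\mathrm M_n\Theta(b,n)$ of $\Theta(b,\cdot)\in\mathcal N$. By Theorem~\ref{T:nil}(2), applied to a product of nilmanifolds, and by uniform approximation, $\Theta$ has the same mean along all F\o lner sequences in $\Z^2$. Therefore
\begin{equation}\label{E:mean}
\lim_{N\to\infty}\E_{b\in J_N'}\Lambda_g(b)=\lim_{M\to\infty}\E_{h\in[1,M]}\mathrm M_n\Theta(n+h,n).
\end{equation}

Let $\gamma(n)=\Theta(n,n)=g_*(\ell n)g_0(n)\prod_{i\ge1}g_i(p_in)$. Put $D=\prod_{i\ge1}|p_i|$ and $c_i=D(p_i-q_i)/p_i$. The integers $0,D,c_1,\dots,c_s$ are distinct; let $k$ bound their absolute values. Since all the functions take values in $[0,1]$,
\[
\Theta(n+Dh,n)=g_*(\ell(n+Dh))\,g_0(n)\prod_{i=1}^sg_i(p_i(n+c_ih))\ge\prod_{|e|\le k}\gamma(n+eh).
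\]

It remains to bound the mean of $\gamma$ from below. Write $\widehat F_i=\E_{\nu_i}(F_i\mid\Omega)$. Since $\sigma$ is adapted, Lemma~\ref{L:dil} gives
\[
\widehat F_*\circ\psi_\ell=\E_\sigma(F_*(x_{v_*})\mid\Omega)\ge\widehat F_0,\qquad\widehat F_i\circ\psi_{p_i}=\E_\sigma(F_i\circ\beta_i\mid\Omega)\ge\widehat F_0
\]
for $1\le i\le s$. As $(\psi_q)_*\mu\le|q|\mu$, it follows that
\[
\int\gamma\,d\mu\ge\int\widehat F_0^{\,s+2}\,d\mu-O(\varepsilon)\ge\sigma(U\times\Omega)^{s+2}-O(\varepsilon).
\]
For small $\varepsilon$ this is at least $\delta:=\frac12\sigma(U\times\Omega)^{s+2}$. By Theorem~\ref{T:Sz}, the limit in \eqref{E:mean} is then at least $\kappa(k,\delta)/D$, which does not depend on $\varepsilon$. If $\varepsilon$ is small enough, \eqref{E:replace} shows that $\E_{b\in J_N'}\Lambda_F(b)>0$ for all large $N$. Since $\min J_N'\to\infty$, this concludes the proof.
\end{proof}

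We now attach a sequence of graphs to an admissible polynomial $P$. Let $M_0,M_1,\dots$ be the finite sequence obtained from $L_{m-1},L_{m-2},\dots,L_0$ by deleting consecutive repetitions. Let $y_1,y_2,\dots$ be new indeterminates. An \emph{$n$-substitution} for a polynomial, or for a pair of polynomials, is an order-preserving injection $\xi$ from the set of variables that occur in it to $\{y_1,\dots,y_n\}$. We write $M^\xi$ for the result of applying $\xi$ to $M$.

For $n\ge0$, the graph $\Gamma_n$ has:
\begin{itemize}
\item a vertex $(i,M_i^\xi)$, with label $M_i^\xi$, for every $i$ and every $n$-substitution $\xi$ for $M_i$;
\item an edge from $(i-1,M_{i-1}^\xi)$ to $(i,M_i^\xi)$, with ratio $M_i^\xi/M_{i-1}^\xi$, for every $i\ge1$ and every $n$-substitution $\xi$ for the pair $(M_{i-1},M_i)$.
\end{itemize}
Thus $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$. The graph $\Gamma_0$ involves only the constant $M_i$, and it is a disjoint union of paths. An edge is \emph{solitary} if no other edge of $\bigcup_n\Gamma_n$ has the same ratio, as a rational function. When $n\geq1$ is fixed, we call a vertex or an edge of $\Gamma_n$ \emph{old} if it belongs to $\Gamma_{n-1}$, and \emph{new} otherwise.

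\begin{definition}
An admissible polynomial is \emph{nonresonant} if, for every $n\ge1$, the new edges of $\Gamma_n$ that are not solitary form an undirected forest, each component of which contains at most one old vertex.
\end{definition}

\begin{theorem}\label{T:nonres}
Every nonresonant admissible polynomial is density regular. Moreover, the translation can be chosen with $0\le t<|L_0|$.
\end{theorem}

\begin{proof}
Given $b_1<\dots<b_n$, let $\mathcal G_n$ be the graph $\Gamma_n$ with $y_i$ replaced by $b_i$ in all the labels. We want the labels to be nonzero, the two ends of each edge to have different labels, and distinct ratios to remain distinct. Each of these requirements asks that a nonzero polynomial in at most $2m$ of the $y_i$ should not vanish. Up to order-preserving renaming, only finitely many polynomials occur as $n$ varies. Hence there is a finite set $\mathcal Q$ such that all the requirements hold whenever $\{b_1,\dots,b_n\}$ is $\mathcal Q$-generic.

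For such a set, $\mathcal G_n$ is obtained from $\mathcal G_{n-1}$ by finitely many of the operations in Lemma~\ref{L:ext}. Indeed, we first grow each tree of new nonsolitary edges, one edge at a time, from its old vertex if it has one, and from a new isolated vertex otherwise. We then add the remaining new vertices, and finally the new solitary edges. In the same way, $\mathcal G_0$ is obtained from the empty graph.

Let $\tau=(b_{i_1},\dots,b_{i_r})$ be an increasing tuple from $\{b_1,\dots,b_n\}$, where $0\le r<m$. Let $v(\tau)$ be the vertex given by the slope $L_r$ and the substitution $x_s\mapsto y_{i_s}$. Its label is $L_r(\tau)$, and it does not depend on the last entry of $\tau$. When $r=m-1$, it is the vertex $v_*$ with label $\ell:=L_{m-1}$. With the notation of \eqref{E:k}, set
\[
c(\tau)=c+\sum_{s=1}^rk_s(\tau)\,b_{i_s}.
\]

The translates of $\Omega_{L_0}$ cover $\Omega$, and $\lambda$ is invariant. So there is $t$ with $0\le t<|L_0|$ and $\lambda(T^{-c-t}E\times\Omega_{L_0})>0$. We construct recursively a $\mathcal Q$-generic sequence $b_1<b_2<\cdots$, models $\sigma_n$ adapted to $\mathcal G_n$, and clopen sets $U_v^n\subseteq X$ indexed by the vertices of $\mathcal G_n$, such that:
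\begin{enumerate}
\item[(i)] $\sigma_n\big(\prod_vU_v^n\times\Omega\big)>0$;
\item[(ii)] $U^n_{v(\tau)}\subseteq T^{-c(\tau)-t}E$ for every increasing tuple $\tau$ of length less than $m$ from $\{b_1,\dots,b_n\}$;
\item[(iii)] $P(\tau)+t\in A$ for every increasing $m$-tuple $\tau$ from $\{b_1,\dots,b_n\}$.
\end{enumerate}

For $n=0$, let $\sigma_0$ be given by Lemma~\ref{L:ext}. Put $U^0_{v(\varnothing)}=T^{-c-t}E$, and $U^0_v=X$ for the other vertices. The vertex $v(\varnothing)$ has label $L_0$, so (i) holds by the choice of $t$.

Suppose that stage $n$ is complete. Apply Proposition~\ref{P:rec} to $\sigma_n$ and the sets $U_v^n$. Among the resulting integers, choose $b=b_{n+1}>b_n$ so large that $\{b_1,\dots,b_{n+1}\}$ is $\mathcal Q$-generic. For a vertex $u$ of $\mathcal G_n$, set
\[
U_u^{n+1}=U_u^n\cap\bigcap_{(u,v)\text{ an edge of }\mathcal G_n}T^{-(j(v)-j(u))b}U_v^n .
\]
Set $U_u^{n+1}=X$ for the new vertices of $\mathcal G_{n+1}$, and extend $\sigma_n$ to $\sigma_{n+1}$ by Lemma~\ref{L:ext}. Then (i) holds by the choice of $b$.

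Condition (ii) persists for the tuples that do not contain $b$. Consider $(\tau,b)$, where $\tau$ has length $r\le m-2$. Since $L_{r+1}$ involves only $x_1,\dots,x_r$, the vertex $v(\tau,b)$ already belongs to $\mathcal G_n$. If $L_{r+1}=L_r$, then $v(\tau,b)=v(\tau)$ and $c(\tau,b)=c(\tau)$, so (ii) holds. Otherwise $\mathcal G_n$ has an edge from $v(\tau,b)$ to $v(\tau)$, along which the label increases by $L_r(\tau)-L_{r+1}(\tau)=k_{r+1}(\tau)$. Hence
\[
U^{n+1}_{v(\tau,b)}\subseteq T^{-k_{r+1}(\tau)b}U^n_{v(\tau)}\subseteq T^{-c(\tau,b)-t}E .
\]

Finally, if $\tau$ has length $m-1$, then $T^{\ell b}a\in U^n_{v_*}\subseteq T^{-c(\tau)-t}E$. This says that $P(\tau,b)+t=c(\tau)+\ell b+t$ belongs to $A$, which gives (iii). The set $B=\{b_1,b_2,\dots\}$ therefore satisfies $P(B)+t\subseteq A$.
\end{proof}

\section{Applications}\label{S:app}

We now deduce Theorems~\ref{T:five} and~\ref{T:gen} by checking nonresonance.

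\begin{lemma}\label{L:gen}
A polynomial that satisfies the hypotheses of Theorem~\ref{T:gen} is nonresonant.
\end{lemma}

\begin{proof}
Suppose that $M_i/M_{i-1}$ is not constant. By coprimality, the ratio $M_i^\xi/M_{i-1}^\xi$ involves every variable in the range of $\xi$. So this ratio determines $\xi$ once $i$ is known, and it determines $i$ by the second hypothesis. Hence all the edges with nonconstant ratio are solitary.

If $M_i/M_{i-1}$ is constant, then $M_{i-1}$ and $M_i$ involve the same variables. Thus the edges with constant ratio form disjoint paths, and both ends of a new edge of this kind are new.
\end{proof}

\begin{lemma}\label{L:five}
Every admissible polynomial in five variables is nonresonant.
\end{lemma}

\begin{proof}
The slopes $L_4,L_1,L_0$ are constant, while $L_3\in\Z[x_1,x_2]$ and $L_2\in\Z[x_1]$. Fix $n\ge1$.

Suppose first that $x_2$ occurs in $L_3$. The edges with nonconstant ratio are then of at most three kinds:
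\[
L_4\to L_3^\xi,\qquad L_3^\xi\to L_2^\xi,\qquad L_2^\xi\to L_1 .
\]
The ratio of an edge of the first kind is a nonconstant polynomial, and it determines $\xi$. No other edge has a nonconstant polynomial as its ratio, so these edges are solitary. There is at most one new edge of the third kind, and it joins the new vertex $L_2(y_n)$ to an old vertex. A new edge of the second kind has $\xi(x_2)=y_n$, so it goes from a new vertex to an old one.

If $L_2$ is constant, or if $x_1$ occurs in $L_3$, then each vertex $L_3^\xi$ lies on exactly one edge of the second kind. In this case the new edges of the second and third kinds form disjoint stars, with old centers and new leaves. Otherwise, the edges of the second kind have ratios $L_2(y_i)/L_3(y_{i'})$ with $i<i'$. These ratios are distinct, and they are the only ones that involve two variables. So the edges of the second kind are solitary, and only the new edge of the third kind remains.

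Suppose now that $L_3\in\Z[x_1]$. If $L_3$ and $L_2$ are both constant, there are no new edges. Otherwise the sequence $(M_i)$ has one or two nonconstant terms, and in the latter case they are consecutive. The new edges then form a single path with two or three edges, whose ends are old and whose interior vertices are new. Its first ratio is a nonconstant polynomial in $y_n$, and its last ratio is the reciprocal of such a polynomial, so these two ratios are different. The only other edge whose ratio can involve $y_n$ is the middle edge of the path, if there is one. Hence the first or the last edge is solitary. Removing it leaves two paths, each containing one old vertex.
\end{proof}

Theorem~\ref{T:gen} follows from Lemma~\ref{L:gen} and Theorem~\ref{T:nonres}. In Theorem~\ref{T:five}, the implication (1)$\Rightarrow$(2) is given by Theorem~\ref{T:nec}, and the converse for $m=5$ follows from Lemma~\ref{L:five} and Theorem~\ref{T:nonres}. If $P$ is admissible and $m<5$, then $P(x_{6-m},\dots,x_5)$ is an admissible polynomial in five variables. We apply the case $m=5$ to it and discard the first $5-m$ elements of $B$.

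\section{An obstruction in six variables}\label{S:six}

Let $P$ be the polynomial in Theorem~\ref{T:six}. Its admissibility can be read off from \eqref{E:k}. The new edges of $\Gamma_n$ form a path with ratios $y_n,\,y_n,\,-1/y_n,\,-1/y_n$, so none of them is solitary. To turn this coincidence into an obstruction, we use a central extension of the affine group in which the dilations by $b$ and by $-b$ have lifts with different squares.

For $t\in\Z$, let $V_t=(\Z/2\Z)^{|t|+4}$, so that $\sum_t1/|V_t|=3/16$.

\begin{lemma}\label{L:chi}
There are completely additive functions $\chi_t\colon\N\to V_t$, for $t\in\Z$, with the following property. For all $N,Q,H\in\N$ and all functions $w_t\colon[-H,H]\to V_t$ with $|t|\le N$, there are arbitrarily large multiples $n$ of $Q$ such that $\chi_t(n+h)=w_t(h)$ whenever $|t|\le N$ and $|h|\le H$.
\end{lemma}

\begin{proof}
List the countably many requirements, each infinitely often. Suppose that values have been assigned at finitely many primes. For the next requirement, choose distinct unassigned primes $p_h>2H$, for $|h|\le H$, that do not divide $Q$. Choose a large multiple $n$ of $Q$ with $n+h\equiv p_h\pmod{p_h^2}$ for all $h$. Then $p_h$ divides $n+h$ exactly once, and it divides no other $n+h'$. Assign the value $0$ at the other unassigned primes dividing $\prod_h(n+h)$, and choose the values at the primes $p_h$ so as to meet the requirement. Primes that are never assigned receive the value $0$.
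\end{proof}

Let $\mathbb A=\Zh\otimes\Q$ be the ring of finite adeles, with its Haar measure. The next lemma is an instance of the vanishing of second cohomology for hyperfinite equivalence relations; compare \cite{FM}.

\begin{lemma}\label{L:cocycle}
Let $V$ be a finite vector space over $\Z/2\Z$, and let $\chi\colon\N\to V$ be completely additive. There is a conull Borel set $\mathbb A_0\subseteq\mathbb A$, invariant under the affine group of $\Q$, and there are Borel functions $\varphi\colon\mathbb A_0\times\Z\to V$ and $c_j\colon\mathbb A_0\to V$, for $j\in\Z\setminus\{0\}$, such that
\begin{gather}
\varphi(z,h+h')=\varphi(z,h)+\varphi(z+h,h'),\label{E:c1}\\
\varphi(jz,jh)=\varphi(z,h)+c_j(z+h)+c_j(z),\label{E:c2}\\
c_b(bz)+c_b(z)+c_{-b}(-bz)+c_{-b}(z)=\chi(b)\qquad(b\in\N).\label{E:c3}
\end{gather}
\end{lemma}

\begin{proof}
Let $G$ be the group of maps $z\mapsto\alpha z+\beta$ with $\alpha\in\Q^\times$ and $\beta\in\Q$. Extend $\chi$ additively to the positive rationals. For $g\in G$ with linear coefficient $\alpha$, set $\chi(g)=\chi(|\alpha|)$, and let $\operatorname{sg}(g)\in\Z/2\Z$ be $1$ if $\alpha<0$ and $0$ otherwise. Both maps are homomorphisms, so
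\[
(g,v)(g',v')=\big(gg',\,v+v'+\operatorname{sg}(g)\chi(g')\big)
\]
is a group law on $G\times V$.

The countable amenable group $G$ acts on $\mathbb A$ by nonsingular transformations, and it acts freely outside the null set $\Q$. By the theorem of Connes, Feldman, and Weiss \cite{CFW}, the orbits of such an action coincide, on an invariant conull Borel set $\mathbb A_0\subseteq\mathbb A\setminus\Q$, with the orbits of a single Borel automorphism $S$. The orbits are infinite, so $S$ is aperiodic.

Write $Sz=g(z)z$ with $g(z)\in G$. The map $z\mapsto(g(z),0)$ generates a cocycle for $S$ with values in the group $G\times V$. If $gz=S^nz$, then the value of this cocycle at $(n,z)$ has the form $(g,c(g,z))$. The cocycle identity becomes
\[
c(gg',z)=c(g,g'z)+c(g',z)+\operatorname{sg}(g)\chi(g').
\]
Let $\varphi(z,h)$ be $c(g,z)$ for the translation $g$ by $h$, and let $c_j(z)$ be $c(g,z)$ for the dilation $g$ by $j$. The last term in the identity vanishes if $g$ or $g'$ is a translation, which gives \eqref{E:c1} and \eqref{E:c2}. Writing the dilation by $b^2$ as the square of the dilation by $b$, and also as the square of the dilation by $-b$, gives \eqref{E:c3}.
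\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:six}]
Let $\varphi_t$ and $c_{t,j}$ be given by Lemma~\ref{L:cocycle} for the functions $\chi_t$ of Lemma~\ref{L:chi}. We can use the same set $\mathbb A_0$ for all $t$. By Lusin's theorem, there is a compact set $K\subseteq\Zh\cap\mathbb A_0$ with $|K|>3/4$ such that all the functions $\varphi_t(\cdot,h)$ and $c_{t,j}$ are continuous on every integer translate of $K$. Set $f_t(n)=\chi_t(n-t)$ for $n>t$.

We first construct the set $A$. Fix $N\in\N$. For $|t|\le N$, let $u_t\colon\Zh\to V_t$ be a locally constant function that agrees with $\varphi_t(\cdot,1)$ on the compact set $K+[-N,N]$. Let $Q_N$ be a common period of these functions that is divisible by $N!$. Choose $w_t\colon\Z\to V_t$ with $w_t(h+1)-w_t(h)=u_t(h)$. After adding a constant to $w_t$, we can assume that it vanishes at no more than $Q_N/|V_t|$ points of $[1,Q_N]$. By Lemma~\ref{L:chi}, there is a multiple $n_N$ of $Q_N$, with $n_N>n_{N-1}+Q_{N-1}$ if $N>1$, such that
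\[
f_t(n_N+h)=w_t(h)\qquad\text{for }|t|\le N\text{ and }-N\le h\le Q_N+N .
\]
Let $A_N$ be the set of $n\in[n_N+1,n_N+Q_N]$ such that $n\in K+Q_N\Zh$ and $f_t(n)\ne0$ for all $|t|\le N$. Then $|A_N|\ge(3/4-3/16)Q_N$, so $A=\bigcup_NA_N$ has $d^*(A)>1/2$.

For $n\in A_N$, choose $z_n\in K$ congruent to $n$ modulo $Q_N$. By \eqref{E:c1}, we have $f_t(n+h)-f_t(n)=\varphi_t(z_n,h)$ whenever $|t|,|h|\le N$. The continuity of $\varphi_t(\cdot,h)$ on $K$ now gives the following:
\begin{enumerate}
\item[($*$)] If $n$ tends to infinity within $A$ and converges to $z$ in $\Zh$, then $z\in K$. Moreover, for fixed $t$ and $h$, eventually $f_t(n)\ne0$ and $f_t(n+h)-f_t(n)=\varphi_t(z,h)$.
\end{enumerate}

Suppose, for a contradiction, that $P(B)+t\subseteq A$. From now on we omit the subscript $t$. We can assume that the elements of $B$ converge to some $\beta\in\Zh$, and that $\chi$ is constant on $B$. Let $b=\min B$. Put
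\[
(j_1,j_2,j_3,j_4,j_5)=(1,\,-b,\,b^2,\,b,\,1),\qquad k_r=j_{r-1}-j_r\quad(2\le r\le5).
\]
For $x_2<\dots<x_6$ in $B\setminus\{b\}$, let $s_r=t+\sum_{i=2}^rk_ix_i$. Then $s_1=t$, and
\[
x_6+s_5=P(b,x_2,\dots,x_6)+t\in A .
\]
Let $x_6,x_5,\dots,x_2$ tend to infinity in turn. By ($*$) and the fact that $K$ is closed,
\begin{equation}\label{E:inK}
j_r\beta+s_r\in K\qquad(1\le r\le5).
\end{equation}
In particular $\beta\in\mathbb A_0$. After thinning $B\setminus\{b\}$, we can also assume that $\varphi(j_r\beta,k_rx)$ takes a constant value $\theta_r$ for $x\in B\setminus\{b\}$, for each $2\le r\le5$.

Fix $2\le r\le5$ and $x_2,\dots,x_{r-1}$, and let $x_r\to\infty$ in $B$. By \eqref{E:inK}, the points $j_r\beta+k_rx_r$ lie in the fixed translate $K-s_{r-1}$ of $K$, and they converge to $j_{r-1}\beta$. So any of our functions, evaluated at these points, is eventually equal to its value at $j_{r-1}\beta$. Together with \eqref{E:c1}, this shows that, for $x_r$ large,
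\begin{equation}\label{E:step}
\varphi(j_r\beta,s_r)=\theta_r+\varphi(j_{r-1}\beta,s_{r-1}).
\end{equation}
We have $(j_4,k_4)=b\cdot(j_5,k_5)$ and $(j_3,k_3)=-b\cdot(j_2,k_2)$. Hence the same observation, together with \eqref{E:c2}, gives
\[
\theta_4=\theta_5+c_b(b\beta)+c_b(\beta),\qquad\theta_3=\theta_2+c_{-b}(\beta)+c_{-b}(-b\beta).
\]
By \eqref{E:c3}, we conclude that $\theta_2+\theta_3+\theta_4+\theta_5=\chi(b)$.

Now choose $x_2,\dots,x_5$ successively large. Summing \eqref{E:step} over $r$, we obtain $\varphi(\beta,s_5)=\chi(b)+\varphi(\beta,t)$. Apply ($*$) to $n=x_6+s_5$ and $h=t-s_5$, and use \eqref{E:c1}. For large $x_6\in B$, this gives
\[
f(x_6+s_5)=f(x_6+t)+\varphi(\beta,s_5)-\varphi(\beta,t)=\chi(x_6)+\chi(b)=0,
\]
because $\chi$ is constant on $B$ and $V_t$ has exponent $2$. This contradicts ($*$).
\end{proof}

\end{document}
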